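\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\cat}{CAT}
\DeclareMathOperator{\Stab}{Stab}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{Outline}{Outline}

\newcommand{\bnd}{\partial}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\overline{X}}
\newcommand{\cangle}{\overline{\angle}}

\title[Path connected boundaries and isolated flats]{A short proof that boundaries of groups with isolated flats are path connected}
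\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben-Zvi proved that the visual boundary of a 1-ended CAT(0) group with isolated flats is path connected. We give a short proof of this theorem. Given two boundary points, we delete from the Bowditch boundary every branch at a parabolic point that contains neither of their images. The preimage of what remains is a locally connected continuum containing both points.
\end{abstract}

\maketitle

\section{Introduction}

Let a group $G$ act geometrically, that is, properly and cocompactly by isometries, on a proper $\cat(0)$ space $X$. When $G$ is 1-ended, the visual boundary $\bnd X$ is compact, connected and metrizable. This note concerns a question studied by Ben-Zvi \cite{BZ19}.

\begin{question}\label{question}
For which 1-ended groups $G$ can every two points of $\bnd X$ be joined by a path?
\end{question}

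Hyperbolic groups have this property because their boundaries are locally connected \cite{BM91,Bow99,Lev98,Swa96}, but some $\cat(0)$ groups do not \cite{CMT06}. The property is also of interest because it implies semistability at infinity \cite{GS19}. Groups with isolated flats are a natural test case. Their boundaries often fail to be locally connected, and Hruska and Ruane determined exactly when this happens \cite{HR21}. Ben-Zvi showed that paths exist nevertheless.

\begin{customthm}{\ref{thm main}}[Ben-Zvi]
If a 1-ended $\cat(0)$ group with isolated flats acts geometrically on a $\cat(0)$ space $X$, then $\bnd X$ is path connected.
\end{customthm}

The proof in \cite{BZ19}, the only earlier one we know, starts from the maximal peripheral splitting of $G$. It replaces $X$ by a tree of spaces, using a convex splitting theorem, an equivariant gluing theorem and the invariance of the boundary. It then proves that the subspace over the star of each component vertex has locally connected boundary. A combination theorem for block decompositions assembles these boundaries and reaches the points lying in none of them.

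We give a proof that needs none of these constructions. Collapsing the boundary sphere of each maximal flat gives a map $f$ from $\bnd X$ onto the Bowditch boundary $M$. We choose a subset of $M$ adapted to the two points to be joined, and apply the following result.

\begin{customthm}{\ref{thm peano}}
Let $G$ and $X$ be as above. Suppose that a non-empty closed set $N\subset M$ contains every arc whose endpoints it contains, and that for each parabolic point $p$ it meets only finitely many components of $M\setminus\{p\}$. Then $f^{-1}(N)$ is compact, connected and locally connected.
\end{customthm}

It takes only a few lines to see that any two points of $M$ lie in such a set, and Theorem \ref{thm main} follows.

Apart from textbook facts, we use three results, all of which are also background for \cite{BZ19}: the structure theory of Hruska and Kleiner, Tran's construction of $f$, and Bowditch's theorem that $M$ is locally connected. The last of these is deep, and splittings enter its proof, but we need only its statement. It does not by itself produce paths in $\bnd X$. For instance, the closed topologist's sine curve becomes an arc when its limit segment is collapsed. Proposition \ref{prop arcs} is the step that overcomes this.

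Several ideas below are borrowed. Looking for locally connected subcontinua of $\bnd X$ is Ben-Zvi's strategy. Following a subset of a flat by a chain of translates of a connected fundamental domain is due to Hruska and Ruane \cite{HR21}, as is the treatment of points outside the boundary spheres; see also Haulmark \cite{Ha17}. Lemma \ref{lem convergence} is a case of the $\pi$-convergence theorem of Papasoglu and Swenson \cite{PS09}, and we include its proof. The sets $N$ come from the cyclic element theory of Whyburn and Ayres \cite{Why42,Ayr40}. What we add is the use of these sets in place of a splitting. It lets one local argument cover the whole route between two points, however many flats that route passes.

\begin{Outline}
Section \ref{section example} illustrates the method. Sections \ref{section visual} and \ref{section flats} state the background results. In Section \ref{section arcs} we construct arcs ending at a parabolic point whose preimages are small away from that point. Section \ref{section peano} contains the proofs of both theorems.
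\end{Outline}

\section{A Key Example}\label{section example}

The following example, discussed in both \cite{HR21} and \cite{BZ19}, explains the choice of $N$. It is not used in the proofs.

\begin{example}
Glue a flat torus to a closed hyperbolic surface along simple closed geodesics of equal length, and let $X$ be the universal cover. A flat $F\subset X$ contains infinitely many parallel lifts of the gluing curve, and two hyperbolic half-planes are attached along each. Their boundaries are arcs that all join the same two points of the circle $\bnd F$. These arcs accumulate on $\bnd F$, which prevents $\bnd X$ from being locally connected.

In $M$ the circle becomes a point $p$, and the arcs become loops at $p$ running through different components of $M\setminus\{p\}$. An arc of $M$ enters at most two of these components. So once two endpoints are chosen, we can discard all the other components, and the accumulation disappears. We will do this at all parabolic points at once.
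\end{example}

\section{The Visual Boundary}\label{section visual}

Our reference for $\cat(0)$ geometry is \cite{BH99}. With the cone topology, $\X=X\cup\bnd X$ is a compact metrizable space in which $X$ is dense, and isometries of $X$ extend to homeomorphisms of $\X$.

We write $\cangle_x(y,z)$ for the Euclidean comparison angle at $x$, and $\angle$ for the angular metric on $\bnd X$. Two points at angle less than $\pi$ are joined by a geodesic in the Tits boundary \cite[II.9.20]{BH99}. Hence points in different components of the Tits boundary are at angle $\pi$.

If $u_n,v_n\in X$ converge to $\xi,\eta\in\bnd X$, then for every $x_0\in X$,
\begin{equation}\label{eq angles}
\liminf_{n\to\infty}\cangle_{x_0}(u_n,v_n)\geq\angle(\xi,\eta).
\end{equation}
Indeed, let $c$ and $c'$ be the rays from $x_0$ to $\xi$ and $\eta$. By monotonicity of comparison angles, the left side is at least $\cangle_{x_0}(c(t),c'(t))$ for every $t>0$. This tends to $\angle(\xi,\eta)$ as $t\to\infty$ \cite[II.9.8]{BH99}.

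A \emph{Peano continuum} is a non-empty compact, connected, locally connected metrizable space, and an \emph{arc} is a homeomorphic copy of $[0,1]$. We use the following classical facts \cite[\S\S27, 31]{Wil70}. A space is locally connected if and only if the components of its open subsets are open. In a Peano continuum every connected open set, including the whole space, is path connected. In a Hausdorff space, the image of a path between distinct points contains an arc between them.

\section{Isolated Flats and the Bowditch Boundary}\label{section flats}

A \emph{flat} is an isometric copy of a Euclidean space of dimension at least $2$.

\begin{defn}[Isolated flats]
Let $G$ act geometrically on $X$, and let $\F$ be a $G$-invariant family of flats. Then $X$ has \emph{isolated flats with respect to $\F$} if
\begin{enumerate}
\item for some $D$, every flat lies within distance $D$ of a member of $\F$, and
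\item for each $r$, the intersections of the $r$-neighborhoods of two distinct members of $\F$ have uniformly bounded diameter.
\end{enumerate}
A group admitting such an action is \emph{$\cat(0)$ with isolated flats}.
\end{defn}

For the rest of the paper, $G$ is a 1-ended $\cat(0)$ group with isolated flats, acting geometrically on an arbitrary $\cat(0)$ space $X$. The next theorem is from \cite{HK05}; the statements are collected in this form in \cite[\S5]{HR21}.

\begin{thm}[Hruska--Kleiner]\label{thm HK}
The space $X$ has isolated flats with respect to some family $\F$, and the following hold.
\begin{enumerate}
\item For each $F\in\F$, the group $\Stab(F)$ is virtually abelian and acts cocompactly on $F$.
\item For each $F\in\F$, the sphere $\bnd F$ is a component of the Tits boundary.
\item The group $G$ is hyperbolic relative to $\bP=\{\Stab(F):F\in\F\}$.
\end{enumerate}
\end{thm}

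Let $M=\bnd(G,\bP)$ be the Bowditch boundary \cite{Bow12}. It is a compact metrizable $G$-space. Each $P\in\bP$ fixes a unique point $p\in M$, called a \emph{parabolic point}, and acts cocompactly on $M\setminus\{p\}$.

\begin{thm}[Tran \cite{Tra13}]\label{thm Tran}
There is a continuous $G$-equivariant surjection $f\colon\bnd X\to M$ such that the preimage of the parabolic point fixed by $\Stab(F)$ is $\bnd F$ for each $F\in\F$, and the preimage of every other point is a single point.
\end{thm}

\begin{thm}[Bowditch {\cite[10.1]{Bow12}, \cite[1.5]{Bow01}}]\label{thm Bowditch}
Suppose a 1-ended group is hyperbolic relative to finitely presented, 1- or 2-ended subgroups that have no infinite torsion subgroups. Then its Bowditch boundary is a Peano continuum.
\end{thm}

The members of $\bP$ are virtually $\Z^k$ with $k\geq2$, so $M$ is a Peano continuum. This includes the case $\F=\emptyset$, where it is the theorem on hyperbolic groups quoted in the introduction.

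\begin{lem}\label{lem monotone}
If $T\subset M$ is connected, then so is $f^{-1}(T)$.
\end{lem}

\begin{proof}
Suppose $f^{-1}(T)$ is partitioned into two non-empty relatively closed sets. Each fiber of $f$ is connected and so lies in one of them. Their images therefore partition $T$. These images are closed in $T$ because $f$ is a closed map, a contradiction.
\end{proof}

\section{Arcs to a Parabolic Point}\label{section arcs}

Fix $F\in\F$ and let $p$ be the parabolic point with $f^{-1}(p)=\bnd F$. Choose $x_0\in F$ and regard $F$ as a vector space with origin $x_0$. By Theorem \ref{thm HK}(1) and Bieberbach's theorem, $\Stab(F)$ has a finite index subgroup $A$ that acts on $F$ faithfully, as a lattice of translations. Having finite index, $A$ also acts cocompactly on $M\setminus\{p\}$.

\begin{lem}\label{lem convergence}
Let $K\subset\bnd X\setminus\bnd F$ be compact. If $a_n\in A$ and $a_nx_0\to\xi\in\bnd F$, then $a_nz_n\to\xi$ for every sequence $z_n\in K$.
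\end{lem}

\begin{proof}
By compactness, it is enough to show that if $z_n\to z\in K$ and $a_nz_n\to\zeta$, then $\zeta=\xi$. Choose $y_n\in X$ so close to $z_n$ in $\X$ that $y_n\to z$ and $a_ny_n\to\zeta$. The points $a_n^{-1}x_0=-a_nx_0$ converge to the antipode $\eta\in\bnd F$ of $\xi$.

In the triangle with vertices $x_0$, $a_n^{-1}x_0$ and $y_n$, the comparison angles at the first two vertices sum to at most $\pi$. Moving the second angle by $a_n$ gives
\[
\cangle_{x_0}(a_n^{-1}x_0,y_n)+\cangle_{x_0}(a_nx_0,a_ny_n)\leq\pi .
\]
By \eqref{eq angles}, $\angle(\eta,z)+\angle(\xi,\zeta)\leq\pi$. Since $z\notin\bnd F$, Theorem \ref{thm HK}(2) gives $\angle(\eta,z)=\pi$. Hence $\zeta=\xi$.
\end{proof}

\begin{prop}\label{prop arcs}
Let $C$ be a component of $M\setminus\{p\}$, and suppose that points $z_n\in f^{-1}(C)$ converge to $\xi\in\bnd F$. Let $U$ be a neighborhood of $\xi$ in $\bnd X$. Then for all large $n$ there is an arc $\alpha\subset M$ from $f(z_n)$ to $p$ with $f^{-1}(\alpha\setminus\{p\})\subset U$.
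\end{prop}

\begin{proof}
We cover $C$ by translates of one path connected set, and follow these translates along a straight ray in $F$.

\emph{Step 1: covering $C$.} Let $H$ be the stabilizer of $C$ in $A$, and let $Q_0$ be a compact set with $AQ_0=M\setminus\{p\}$. The components of $M\setminus\{p\}$ are open, so $Q_0$ meets finitely many of them, each in a compact set. Let $a_1^{-1}C,\dots,a_r^{-1}C$ be the $A$-translates of $C$ that meet $Q_0$, and let $Q$ be the compact set $\bigcup_i(a_iQ_0\cap C)$. Then $HQ=C$. Indeed, if $aq\in C$ with $a\in A$ and $q\in Q_0$, then $a^{-1}C=a_i^{-1}C$ for some $i$, so $aa_i^{-1}\in H$ and $a_iq\in Q$.

Choose a basis to identify $H$ with $\Z^m$. The orbit map $h\mapsto hx_0$ then extends to a linear embedding $\R^m\to F$. Let $S=\{-1,0,1\}^m\subset H$. Cover the compact set $SQ$ by finitely many connected open sets whose closures lie in $C$, and join these by finitely many paths in $C$. The union is a path connected set $L\supset SQ$ with $\overline L\subset C$. Thus $HL=C$, and $hL$ meets $h'L$ whenever $h$ and $h'$ differ by an element of $S$. The set $K=f^{-1}(\overline L)$ is compact and disjoint from $\bnd F$.

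\emph{Step 2: locating $z_n$.} Choose $h_n\in H$ with $f(z_n)\in h_nL$, so that $z_n\in h_nK$. Each translate $hK$ is closed and misses $\xi$, so no element occurs infinitely often among the $h_n$. All accumulation points of $(h_nx_0)$ therefore lie in $\bnd F$. By Lemma \ref{lem convergence}, applied to $h_n^{-1}z_n\in K$, each of them equals $\xi$. So $h_nx_0\to\xi$, and we may assume that every $h_n$ is non-zero.

\emph{Step 3: moving outward.} For integers $j\geq0$, let $g_{n,j}\in\Z^m=H$ be obtained by rounding down each coordinate of
\[
\Bigl(1+\frac{j}{\|h_n\|_\infty}\Bigr)h_n\in\R^m .
\]
Then $g_{n,0}=h_n$, and $g_{n,j}$ and $g_{n,j+1}$ differ by an element of $S$. The points $g_{n,j}x_0$ lie within a distance independent of $n$ and $j$ of the ray $\{t\cdot h_nx_0:t\geq1\}\subset F$. Since $h_nx_0\to\xi$, it follows that $g_{n,j_n}x_0\to\xi$ for every choice of indices $j_n$. Lemma \ref{lem convergence} now shows that for all large $n$,
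\[
f^{-1}(g_{n,j}L)\subset g_{n,j}K\subset U\qquad\text{for every }j\geq0 .
\]

Fix such an $n$. As $j\to\infty$, the points $g_{n,j}x_0$ converge to a point of $\bnd F$. By Lemma \ref{lem convergence} again, every neighborhood of $p$ contains all but finitely many of the sets $g_{n,j}L\subset f(g_{n,j}K)$. These sets are path connected, consecutive ones intersect, and the first contains $f(z_n)$. Concatenating one path from each gives a path $[0,1)\to\bigcup_jg_{n,j}L$ that starts at $f(z_n)$ and extends continuously by $1\mapsto p$. Let $\alpha$ be an arc from $f(z_n)$ to $p$ in the image of the extended path.
\end{proof}

\section{Peano Subcontinua of the Boundary}\label{section peano}

\begin{defn}[Arc-set]
A non-empty closed set $N\subset M$ is an \emph{arc-set} if it contains every arc of $M$ whose endpoints lie in $N$. It has \emph{finite valence} if, for each parabolic point $p$, it meets only finitely many components of $M\setminus\{p\}$.
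\end{defn}

\begin{lem}\label{lem arc-set}
Any two points $u,v\in M$ lie in an arc-set of finite valence.
\end{lem}

\begin{proof}
For each parabolic point $p$, form $N_p$ by deleting from $M$ all components of $M\setminus\{p\}$ that contain neither $u$ nor $v$. These components are open, so $N_p$ is closed. Suppose an arc with endpoints in $N_p$ contains a point $w$ of a deleted component. Both subarcs from $w$ to the endpoints leave that component, so both contain $p$. This is impossible, since they have only $w$ in common. Thus $N_p$ is an arc-set containing $u$ and $v$.

The intersection of all the $N_p$, taken to be $M$ if there are no parabolic points, is again an arc-set containing $u$ and $v$. It meets at most two components of each $M\setminus\{p\}$.
\end{proof}

\begin{thm}\label{thm peano}
If $N\subset M$ is an arc-set of finite valence, then $Y=f^{-1}(N)$ is a Peano continuum.
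\end{thm}

\begin{proof}
Distinct points of $N$ are joined by an arc of $M$, and this arc lies in $N$. So $N$ is compact and connected, and by Lemma \ref{lem monotone} so is $Y$.

Let $W\subset\bnd X$ be open and let $D$ be a component of $W\cap Y$. We must show that $D$ is open in $Y$. Suppose instead that points $z_n\in Y\setminus D$ converge to $z\in D$.

\emph{Case 1: $f(z)$ is not parabolic.} Then $z$ is the only point of its fiber, so $f(z)$ lies outside the closed set $f(\bnd X\setminus W)$. Hence $f(z)$ has a connected open neighborhood $V$ with $f^{-1}(V)\subset W$. For large $n$ there is an arc $\alpha\subset V$ from $f(z_n)$ to $f(z)$, and $\alpha\subset N$ because $N$ is an arc-set. By Lemma \ref{lem monotone}, $f^{-1}(\alpha)$ is a connected subset of $W\cap Y$. It contains $z$ and $z_n$, so $z_n\in D$, a contradiction.

\emph{Case 2: $p=f(z)$ is parabolic.} The sphere $\bnd F=f^{-1}(p)$ is locally connected and contained in $Y$. So $z$ has a closed neighborhood $U\subset W$ in $\bnd X$ with $U\cap\bnd F\subset D$. In particular, $z_n\notin\bnd F$ for large $n$. Since $N$ has finite valence, we may pass to a subsequence for which all $f(z_n)$ lie in one component of $M\setminus\{p\}$.

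For large $n$, Proposition \ref{prop arcs} gives an arc $\alpha$ from $f(z_n)$ to $p$ with $f^{-1}(\alpha\setminus\{p\})\subset U$. Again $\alpha\subset N$. Let $E$ be the closure of $f^{-1}(\alpha\setminus\{p\})$. By Lemma \ref{lem monotone}, $E$ is a connected subset of $U\cap Y$, and it contains $z_n$. The compact set $f(E)$ contains $\alpha\setminus\{p\}$, and therefore contains $p$. Thus $E$ meets $U\cap\bnd F\subset D$. It follows that $z_n\in D$, a contradiction.
\end{proof}

\begin{remark}
If every parabolic point of $M$ has only finitely many complementary components, we may take $N=M$ and conclude that $\bnd X$ itself is locally connected. This is consistent with the characterization in \cite{HR21}, and covers in particular the case where $M$ has no cut point.
\end{remark}

\begin{thm}[Ben-Zvi]\label{thm main}
If a 1-ended $\cat(0)$ group with isolated flats acts geometrically on a $\cat(0)$ space $X$, then $\bnd X$ is path connected.
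\end{thm}

\begin{proof}
Let $x,y\in\bnd X$. By Lemma \ref{lem arc-set}, $f(x)$ and $f(y)$ lie in an arc-set $N$ of finite valence. By Theorem \ref{thm peano}, $f^{-1}(N)$ is a Peano continuum, so it contains a path from $x$ to $y$.
\end{proof}

\end{document}
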